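\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\bb}{\mathbf{b}}

\title{Flow methods without linearity for cooperative games\\ with restricted cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines all efficient values that pay each agent according to its own contributions, without assuming linearity or symmetry. The results hold for every set system, every generalized coalition configuration and, more generally, every acyclic digraph whose edges are labelled by coalitions. We first show that a strongly monotonic value satisfying the Null agent axiom is a nonnegative flow method plus bilateral transfers, each depending only on what is common knowledge between the two agents. Next, we replace Strong monotonicity by Marginality. Transfers inside larger groups then appear. Given the common knowledge of a group of $s$ agents, its transfer is polynomial of degree at most $s-2$, and this bound cannot be lowered in general. We deduce a necessary and sufficient condition for Young's theorem to hold on a cooperation structure. Among precedence constraints it holds only for weak orders, and among communication graphs only for complete graphs and cycles. Finally, we obtain Owen-type two-step flow methods without assuming linearity or any symmetry between unions.
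\end{abstract}

\section{Introduction}

A value satisfies Marginality when the payoff of each agent is a function of that agent's contributions, and Strong monotonicity when this function is nondecreasing (Young \cite{Young}). Flow methods are the efficient values for which these functions are linear. They were characterized by Weber \cite{Weber} for games with transferable utility (TU-games), by Bilbao and Edelman \cite{BE} for convex geometries, by Lange and Grabisch \cite{LG} for regular set systems, by Aguilera et al.\ \cite{Aguilera} for arbitrary set systems, and by Algaba et al.\ \cite{ARS} for generalized coalition configurations. Moulin and Vohra \cite{MV} use them in cost sharing. All these results assume linearity or additivity, which is the hardest of the classical axioms to justify. For TU-games, Young showed that symmetry makes it superfluous. Two questions follow. Which values remain when linearity is dropped? And on which cooperation structures does Young's theorem survive? We answer both for all the structures considered in \cite{ARS}.

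Earlier work concerns particular structures. Khmelnitskaya \cite{Kh} announced that, for TU-games, an efficient value satisfying Marginality and the Null agent axiom is additive as soon as it is continuous or monotonic. Example \ref{ex:TU} shows that this statement is not correct as announced. Khmelnitskaya and Yanovskaya \cite{KY} extend Young's theorem to the Owen value \cite{Owen}. For games with externalities, de Clippel and Serrano \cite{dCS} observe that an anonymous value satisfying Marginality need not be linear. So nonlinear examples are known, but to our knowledge no description of all of them is. The obstacle under restricted cooperation is that the space of games may have no basis that behaves like the unanimity games.

As a first step, we classify the strongly monotonic values. Theorem \ref{th:mon} shows that such a value is a nonnegative flow method plus bilateral transfers. The transfer between two agents depends only on their contributions along the cycles of the digraph that involve no third agent. For TU-games and regular set systems, this gives an explicit formula for every such value (Corollary \ref{cor:cubical}). The proof linearizes Lipschitz functions by invariant means, an idea that goes back to Lindenstrauss \cite{Lind}. Related averaging arguments decompose bounded functions into periodic ones (Laczkovich and R\'ev\'esz \cite{LR}).

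In a second step, we assume only Efficiency and Marginality. Theorem \ref{th:marg} gives the general solution, with no regularity assumption. It also parametrizes the continuous solutions by finitely many arbitrary continuous functions. The underlying functional equation is the zero-sum problem studied by Austin \cite{Austin} on compact groups, and we follow his strategy of working modulo solutions with fewer terms. When each agent observes a single linear form, our degree bound is classical in the theory of ridge functions (see Pinkus \cite{Pinkus}). We obtain the general case from a theorem of Derksen and Sidman \cite{DS} on subspace arrangements.

Finally, we bring symmetry back. Theorems \ref{th:young} and \ref{th:young2} say exactly when anonymity under a given group implies linearity, for strongly monotonic values and for continuous values satisfying Marginality respectively. Corollary \ref{cor:classes} solves the first criterion for three standard families of structures. Theorem \ref{th:owen} derives Owen's two-step procedure from Strong monotonicity along the relevant edges of \cite{ARS}.

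The plan is the following. Section \ref{s:prelim} fixes the notation on digraphs and flows. Section \ref{s:games} presents the games, and Section \ref{s:values} the axioms, flow methods and transfers. Sections \ref{s:mon} and \ref{s:marg} contain the two classifications. Section \ref{s:young} deals with Young's theorem and Section \ref{s:two} with two-step flow methods. Section \ref{s:concl} gathers final remarks.

\section{Preliminaries}\label{s:prelim}

\subsection{Set systems and digraphs}

Throughout, $N$ is a fixed set of $n\ge 2$ agents and $(\bb_i)_{i\in N}$ is the standard basis of $\R^N$. A {\bf cooperation digraph} $\Gamma=(V,E,Q)$ consists of a finite acyclic digraph $(V,E)$ and a nonempty {\bf label} $Q_e\subseteq N$ for each edge $e$. We require two distinct vertices $o$ and $t$ such that every vertex lies on a directed path from $o$ to $t$. Such a path is called {\bf maximal}. The edges involving agent $i$ form the set $E^i=\{e\in E: i\in Q_e\}$.

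A {\bf set system} on $N$ is a family $\F\subseteq 2^N$ containing $\emptyset$ and $N$. Its {\bf covering digraph} has an edge $(K,K')$, labelled $K'\setminus K$, whenever $K'$ covers $K$ in $(\F,\subseteq)$. The system is {\bf regular} if all these labels are singletons. A cooperation digraph is {\bf cubical} if $V\subseteq 2^N$, $o=\emptyset$, $t=N$, and every edge has the form $(K,K\cup i)$ with label $\{i\}$. Regular set systems have cubical covering digraphs.

An {\bf automorphism} of $\Gamma$ is a pair of permutations of $V$ and of $N$, both written $\sigma$, that maps edges to edges and satisfies $Q_{\sigma e}=\sigma(Q_e)$. It fixes $o$ and $t$. On a cubical digraph, it is induced by its permutation of $N$.

\subsection{Flows}

A function $\Lambda:E\to\R$ is a {\bf unitary flow} if inflow equals outflow at each vertex other than $o$ and $t$, and the inflow at $t$ equals $1$. Since $\Gamma$ is acyclic, the nonnegative unitary flows are the convex combinations of the indicator functions of maximal paths. A {\bf circulation} is a function on the edges for which inflow equals outflow at every vertex. Circulations are spanned by the signed indicator functions of cycles, where a {\bf cycle} may traverse edges in either direction.

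\section{Cooperative games on a cooperation digraph}\label{s:games}

A {\bf game} is a function $v:V\to\R$ with $v(o)=0$. Games form a vector space $\G$, with scalar product $\sum_{x\in V}v(x)w(x)$. The {\bf contribution} along $e=(x,y)$ is $\partial_e v=v(y)-v(x)$.

\begin{example}\label{ex:models}
A {\bf generalized coalition configuration} \cite{ARS} is a list $\mathcal P=(P_q)_{q\in M}$ of nonempty coalitions with union $N$, together with a set system $\F_q$ on each $P_q$. Its {\bf product digraph} has the profiles $(K_q)_{q\in M}\in\prod_q\F_q$ as vertices. An edge replaces one $K_q$ by a cover $K'_q$ and is labelled $K'_q\setminus K_q$. This is a cooperation digraph, and $\G$ is the domain studied in \cite{ARS}. With one element we get games on a set system, and with $\F_1=2^N$ we get TU-games.

Games with externalities also fit. The vertices are the nonempty embedded coalitions and $o$, and an edge labelled $\{i\}$ records that $i$ joins the coalition.
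\end{example}

Agent $i$ is {\bf null} in $v$ if $\partial_e v=0$ for all $e\in E^i$. Let $Z_i$ be the subspace of games in which $i$ is null, and let $C_i$ be the span of the linear forms $\partial_e$, $e\in E^i$. For nonempty $S\subseteq N$, put
$$Z_S=\sum_{i\in S}Z_i,\qquad C_S=\bigcap_{i\in S}C_i .$$
Thus $C_S$ is the space of linear forms that vanish on $Z_S$. We write $Z_{ij}$ and $C_{ij}$ when $S=\{i,j\}$. A function $h$ on $\G$ is {\bf $Z$-invariant} if $h(v+z)=h(v)$ for all $v\in\G$ and $z\in Z$. If each agent observes its own contributions and nothing else, the $Z_S$-invariant functions are the quantities that are common knowledge in $S$, in the sense of Aumann \cite{Aumann}.

For two agents, this information can be read from the digraph. An {\bf $ij$-cycle} is a cycle of the multigraph on $V$ whose edge set is the disjoint union of $E^i$ and $E^j$. For such a cycle $c$, let $\delta_c$ be the signed sum of the forms $\partial_e$ over the edges that $c$ takes from $E^i$. If $\Gamma$ is cubical, call $K\subseteq N\setminus\{i,j\}$ a {\bf base} for $i,j$ if the four edges of the square $K$, $K\cup i$, $K\cup j$, $K\cup\{i,j\}$ belong to $E$. Let $\B_{ij}$ be the set of bases, and put
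$$\delta^{ij}_K v=v(K\cup\{i,j\})-v(K\cup i)-v(K\cup j)+v(K).$$

\begin{lemma}\label{lem:cycles}
For $i\ne j$, the space $C_{ij}$ is spanned by the forms $\delta_c$, where $c$ is an $ij$-cycle. If $\Gamma$ is cubical, the forms $\delta_K^{ij}$, $K\in\B_{ij}$, are a basis of $C_{ij}$.
\end{lemma}

\begin{proof}
The identity $\sum_{e\in E^i}a_e\partial_e=-\sum_{e\in E^j}b_e\partial_e$ says that $(a,b)$ conserves flow at every vertex other than $o$. Conservation at $o$ then follows, so the identity holds if and only if $(a,b)$ is a circulation. This gives the first claim. In a cubical digraph, an $ij$-cycle changes no agent other than $i$ and $j$, so it is a square. Distinct squares for $i,j$ are disjoint, so their forms are independent.
\end{proof}

\section{Flow methods and transfers}\label{s:values}

A {\bf value} is a map $\Phi:\G\to\R^N$. The axioms below are required for all $v,w\in\G$ and $i\in N$.

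\medskip
\noindent{\bf Efficiency.} $\sum_{j\in N}\Phi_j(v)=v(t)$.

\smallskip
\noindent{\bf Null agent axiom.} If $i$ is null in $v$, then $\Phi_i(v)=0$.

\smallskip
\noindent{\bf Marginality.} If $\partial_e v=\partial_e w$ for all $e\in E^i$, then $\Phi_i(v)=\Phi_i(w)$.

\smallskip
\noindent{\bf Strong monotonicity.} If $\partial_e v\ge\partial_e w$ for all $e\in E^i$, then $\Phi_i(v)\ge\Phi_i(w)$.
\medskip

Strong monotonicity implies Marginality, which says that each $\Phi_i$ is $Z_i$-invariant. Under Marginality, the Null agent axiom reduces to $\Phi(0)=0$.

A {\bf flow method} is a value $\Psi_i(v)=\sum_{e\in E^i}\lambda_i(e)\,\partial_e v$ such that $\Lambda(e)=\sum_{i\in Q_e}\lambda_i(e)$ is a unitary flow. It is {\bf nonnegative} if the coefficients $\lambda_i(e)$ can be chosen nonnegative. The nonnegative flow methods form a polytope $\mathcal W$. For TU-games, they are the random order values of \cite{Weber}.

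We denote by $\Psi^*$ the flow method that weights all maximal paths equally and shares each contribution $\partial_e v$ equally within $Q_e$ (see \cite{Aguilera}). All its coefficients are positive. For TU-games, it is the Shapley value.

The next lemma is the linear theory of \cite{Weber,Aguilera,ARS} in our notation.

\begin{lemma}\label{lem:linear}
A linear and efficient value satisfies Marginality if and only if it is a flow method. It satisfies Strong monotonicity if and only if it belongs to $\mathcal W$.
\end{lemma}

\begin{proof}
A linear form is $Z_i$-invariant if and only if it is a combination of the $\partial_e$, $e\in E^i$. By Farkas' lemma, it is nondecreasing in these forms if and only if the coefficients can be chosen nonnegative. Efficiency then reads $\sum_e\Lambda(e)\partial_e v=v(t)$. Applied to the indicator function of each vertex other than $o$, this says exactly that $\Lambda$ is a unitary flow.
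\end{proof}

For $S\subseteq N$, an {\bf $S$-transfer} is a map $f:\G\to\R^N$ such that $f_i=0$ for $i\notin S$, $\sum_i f_i=0$, and each $f_i$ is $Z_i$-invariant. If $|S|\le 1$, then $f=0$. If $S=\{i,j\}$, the transfer is {\bf bilateral}. It then equals $\tau\,(\bb_i-\bb_j)$, where $\tau$ is an arbitrary $Z_{ij}$-invariant function. A value satisfies Efficiency and Marginality if and only if it differs from $\Psi^*$ by an $N$-transfer.

\section{Characterization of strongly monotonic values}\label{s:mon}

\begin{theorem}\label{th:mon}
For a value $\Phi$ on any cooperation digraph, the following assertions are equivalent.
\begin{enumerate}
\item $\Phi$ satisfies Efficiency, Strong monotonicity and the Null agent axiom.
\item There are $\Psi\in\mathcal W$ and Lipschitz, $Z_{ij}$-invariant functions $\tau_{ij}=-\tau_{ji}$, vanishing at $0$, such that
\begin{equation}\label{eq:main}
\Phi_i=\Psi_i+\sum_{j\ne i}\tau_{ij}\qquad\text{for all } i\in N,
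\end{equation}
and the derivative of $\Phi$ belongs to $\mathcal W$ at almost every game.
\item $\Phi(0)=0$ and, for all $v,w\in\G$, there is $\Psi^{v,w}\in\mathcal W$ with $\Phi(v)-\Phi(w)=\Psi^{v,w}(v-w)$.
\end{enumerate}
Moreover, if $f$ is any sum of Lipschitz bilateral transfers vanishing at $0$, then $\Psi^*+\varepsilon f$ satisfies these assertions for all small $\varepsilon>0$.
\end{theorem}

Two lemmas prepare the proof. We use the norm $\|v\|=\max_{e}|\partial_e v|$ on $\G$.

\begin{lemma}\label{lem:lip}
Efficiency and Strong monotonicity imply that $\Phi$ is Lipschitz.
\end{lemma}

\begin{proof}
Let $\ell(x)$ be the largest length of a directed path from $o$ to $x$. Then $\ell\in\G$ and $\partial_e\ell\ge 1$ for all $e$. Given $v$ and $w$, put $w'=w+\|v-w\|\,\ell$. Every contribution in $w'$ is at least the corresponding contribution in $v$, and at least the one in $w$. Hence
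$$\Phi_i(v)-\Phi_i(w)\le\Phi_i(w')-\Phi_i(w)\le\sum_{j\in N}\bigl(\Phi_j(w')-\Phi_j(w)\bigr)=\ell(t)\,\|v-w\|.$$
Exchanging $v$ and $w$ completes the proof.
\end{proof}

Every abelian group $Z$ carries an {\bf invariant mean}, that is, a positive linear functional $m$ on the bounded functions on $Z$ which is translation invariant and satisfies $m(1)=1$. Fix one on each subspace $Z$ of $\G$. For a Lipschitz function $h$ on $\G$, define
$$A_Zh(v)=m\bigl(z\mapsto h(v+z)-h(z)\bigr).$$
The operator $A_Z$ is linear, and we apply it to values componentwise. Since
$$A_Zh(v)-A_Zh(w)=m\bigl(z\mapsto h(v+z)-h(w+z)\bigr),$$
it preserves the Lipschitz property, invariance under any subspace, and Strong monotonicity. We have $A_Zh(0)=0$. Also, $A_Zh=h$ if $h$ is linear, or if $h$ is $Z$-invariant with $h(0)=0$. Finally,
\begin{equation}\label{eq:add}
A_Zh(v+y)=A_Zh(v)+A_Zh(y)\qquad\text{for all } v\in\G,\ y\in Z .
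\end{equation}
Indeed, for the bounded function $g(z)=h(v+z)-h(z)$, the two sides differ by $m(z\mapsto g(z+y)-g(z))=0$.

\begin{lemma}\label{lem:bilateral}
Every Lipschitz $S$-transfer $f$ with $f(0)=0$ is the sum of a linear $S$-transfer and of Lipschitz bilateral transfers vanishing at $0$.
\end{lemma}

\begin{proof}
We argue by induction on $|S|$, the case $|S|\le1$ being trivial. Choose $i\in S$ and put $g=A_{Z_i}f$. Then $g$ is a Lipschitz $S$-transfer with $g(0)=0$ and $g_i=f_i$. So $f-g$ is an $(S\setminus i)$-transfer, to which the induction hypothesis applies. It remains to decompose $g$.

Let $j\in S\setminus i$, and let $z=z_i+z_j$ with $z_i\in Z_i$ and $z_j\in Z_j$. By (\ref{eq:add}) and the $Z_j$-invariance of $g_j$,
$$g_j(v+z)=g_j(v+z_i)=g_j(v)+g_j(z_i)=g_j(v)+g_j(z).$$
Thus $g_j$ is additive and continuous, hence linear, on $Z_{ij}$. Extend this restriction to a linear form $l_j$ on $\G$. The displayed identity shows that $\tau_j=g_j-l_j$ is $Z_{ij}$-invariant. It is Lipschitz and vanishes at $0$. Finally,
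$$g-\sum_{j\in S\setminus i}\tau_j\,(\bb_j-\bb_i)=\sum_{j\in S\setminus i}l_j\,(\bb_j-\bb_i).$$
The left-hand side is an $S$-transfer and the right-hand side is linear.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:mon}]
{\bf 1 implies 2.} By Lemmas \ref{lem:lip} and \ref{lem:bilateral}, applied to $\Phi-\Psi^*$, we have $\Phi=\Psi^0+\sum_k f^k$. Here $\Psi^0$ is linear and the $f^k$ are Lipschitz bilateral transfers vanishing at $0$. Put $\Psi=A_\G\Phi$. It is linear by (\ref{eq:add}) and continuity. It is also efficient and strongly monotonic, so $\Psi\in\mathcal W$ by Lemma \ref{lem:linear}. Now $\Phi-\Psi=\sum_k(f^k-A_\G f^k)$, and each term is a Lipschitz bilateral transfer vanishing at $0$. This gives (\ref{eq:main}).

By Rademacher's theorem, $\Phi$ is differentiable almost everywhere. Each derivative is a linear, efficient and strongly monotonic value, so it belongs to $\mathcal W$.

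{\bf 2 implies 3.} Let $\Phi^r$ be the convolution of $\Phi$ with a smooth probability density supported in the ball of radius $r$. Its derivative at any game is an average of derivatives of $\Phi$, so it lies in $\mathcal W$. Integrating along the segment from $w$ to $v$ gives $\Phi^r(v)-\Phi^r(w)=\Psi^r(v-w)$ with $\Psi^r\in\mathcal W$. Let $r\to0$ and use the compactness of $\mathcal W$.

{\bf 3 implies 1.} Strong monotonicity is immediate. Taking $w=0$ gives the other two axioms.

For the last claim, note that $f_i$ induces a Lipschitz function on $\G/Z_i$, where $\sum_{e\in E^i}|\partial_e\,\cdot\,|$ is a norm. So there is a constant $c$ with
$$|f_i(v)-f_i(w)|\le c\sum_{e\in E^i}|\partial_e(v-w)|\qquad\text{for all } i,v,w.$$
Strong monotonicity holds as soon as $\varepsilon c$ is at most the smallest coefficient of $\Psi^*$. The other two axioms are clear.
\end{proof}

On a cubical digraph the description is explicit. For a function $g$ on $\R^{\B_{ij}}$, let $D_Kg$ be its partial derivative in the coordinate $K$, with $D_Kg=0$ if $K\notin\B_{ij}$.

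\begin{corollary}\label{cor:cubical}
Let $\Gamma$ be cubical. The values satisfying Efficiency, Strong monotonicity and the Null agent axiom are exactly the values
$$\Phi_i(v)=\sum_{e\in E^i}\Lambda(e)\,\partial_e v+\sum_{j\ne i}g_{ij}\bigl((\delta^{ij}_Kv)_{K\in\B_{ij}}\bigr),$$
where $\Lambda$ is a nonnegative unitary flow, the $g_{ij}=-g_{ji}$ are Lipschitz functions vanishing at $0$, and, for each edge $(K,K\cup i)$ and almost every game,
\begin{equation}\label{eq:cap}
\Lambda(K,K\cup i)+\sum_{j\in K}D_{K\setminus j}\,g_{ij}-\sum_{j\notin K\cup i}D_K\,g_{ij}\ \ge\ 0 .
\end{equation}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:cycles}, the formula is (\ref{eq:main}). The forms $\partial_e$, $e\in E^i$, are independent, and $\delta_K^{ij}=\partial_{(K\cup j,K\cup\{i,j\})}-\partial_{(K,K\cup i)}$. So the left-hand side of (\ref{eq:cap}) is the coefficient of $\partial_{(K,K\cup i)}$ in the derivative of $\Phi_i$. Apply Theorem \ref{th:mon}.
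\end{proof}

\begin{example}\label{ex:TU}
For TU-games, let $d(v)=\sum_{K\subseteq N}(-1)^{n-|K|}v(K)$ and
$$\Phi(v)=\Psi^*(v)+\frac{\sin d(v)}{n!}\,(\bb_1-\bb_2).$$
For each $i$, the number $d(v)$ is a sum of the contributions of $i$ with coefficients $\pm1$. All coefficients of $\Psi^*$ are at least $1/n!$. Hence $\Phi$ satisfies Efficiency, Strong monotonicity and the Null agent axiom. In particular, it is nonnegative on monotone games. It is also continuous, but it is not additive. This contradicts, for every $n\ge2$, the statement announced in the abstract of \cite{Kh}.
\end{example}

\section{Characterization of values satisfying Marginality}\label{s:marg}

Write $\Delta_zh(v)=h(v+z)-h(v)$. A function $h$ has {\bf degree at most $d$ along $Z$} if $\Delta_{z_0}\cdots\Delta_{z_d}h=0$ for all $z_0,\dots,z_d\in Z$. For $|S|\ge 2$, an $S$-transfer is {\bf elementary} if its components have degree at most $|S|-2$ along $Z_S$. So, once the common knowledge of $S$ is fixed, an elementary transfer is constant for two agents, additive up to a constant for three agents, and so on.

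Let $\pi_S$ be the orthogonal projection onto $Z_S$. Let $\Pol_S$ be the space of $S$-transfers $p$ such that $p=p\circ\pi_S$ and each $p_i$ is an ordinary polynomial of degree at most $|S|-2$. It is the solution space of a finite linear system. Fix a basis $(p^{S,k})_k$ of it.

\begin{theorem}\label{th:marg}
Let $\Phi$ be a value on any cooperation digraph.
\begin{enumerate}
\item $\Phi$ satisfies Efficiency and Marginality if and only if $\Phi=\Psi^*+\sum_{|S|\ge2}f^S$, where each $f^S$ is an elementary $S$-transfer.
\item $\Phi$ is continuous and satisfies Efficiency and Marginality if and only if
$$\Phi=\Psi^*+\sum_{|S|\ge2}\sum_k h^{S,k}\,p^{S,k},$$
where each $h^{S,k}:\G\to\R$ is continuous and $Z_S$-invariant.
\end{enumerate}
\end{theorem}

The proof rests on an algebraic lemma. Let $s=|S|\ge 2$, let $B$ be a commutative real algebra with ideals $J_i$, $i\in S$, and put $J=\sum_{i\in S}J_i$. For $T\subseteq S$, let $U_T$ be the cokernel of the diagonal map $B\to\bigoplus_{i\in T}B/J_i$. The natural quotient maps define
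$$\theta:\ U_S\longrightarrow U_S/J^{s-1}U_S\ \oplus\ \bigoplus_{j\in S}U_{S\setminus j}.$$

\begin{lemma}\label{lem:alg}
The map $\theta$ is injective in each of the following cases.
\begin{enumerate}
\item $B$ is a polynomial ring in finitely many variables, each $J_i$ is generated by linear forms, and $J$ is the ideal generated by the variables.
\item $B$ is the group algebra, with basis $([z])_{z\in Z}$, of a torsion-free abelian group $Z$ which is the sum of subgroups $Z_i$, and $J_i$ is generated by the elements $[z]-1$, $z\in Z_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu\in\ker\theta$. Since $\mu$ vanishes in $U_{S\setminus j}$, it is represented by a tuple whose coordinates other than $j$ are zero. Hence $J_j\mu=0$ for every $j$, and
\begin{equation}\label{eq:socle}
J\mu=0,\qquad \mu\in J^{s-1}U_S .
\end{equation}

{\bf Point 1.} We show that (\ref{eq:socle}) forces $\mu=0$. Put $I=\bigcap_iJ_i$. Derksen and Sidman \cite[Theorem 2.1]{DS} prove that an intersection of $s$ ideals generated by linear forms has Castelnuovo--Mumford regularity at most $s$. Thus $\operatorname{reg}(B/I)\le s-1$. (Ideals equal to $J$ can be omitted from the intersection, and the bound is trivial if $I=J$ or $I=0$.) Also $\operatorname{reg}(B/J_i)=0$. By \cite[Corollary 20.19]{Eis}, the exact sequence
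$$0\to B/I\to\bigoplus_{i\in S}B/J_i\to U_S\to0$$
gives $\operatorname{reg}U_S\le\max\{s-2,0\}=s-2$. A nonzero homogeneous element annihilated by $J$ has degree at most the regularity of the module \cite[Section 20.5]{Eis}. By (\ref{eq:socle}), the homogeneous components of $\mu$ are annihilated by $J$ and have degree at least $s-1$. So they vanish.

{\bf Point 2.} Here $J$ is the augmentation ideal, generated by all the elements $[z]-1$, $z\in Z$. Suppose first that $Z=\mathbb Z^d$. Let $R=\R[x_1,\dots,x_d]$ and $\mathfrak m=(x_1,\dots,x_d)$. Let $I_i$ be the ideal generated by the forms $z\cdot x$, $z\in Z_i$, so that $\sum_iI_i=\mathfrak m$. Let $U'$ be the graded module $U_S$ built from $R$ and the $I_i$.

The substitution $[z]\mapsto\exp(z\cdot x)$ induces compatible isomorphisms $B/J^k\simeq R/\mathfrak m^k$ for all $k$. They carry $J_i$ to $I_i$, because $\exp(z\cdot x)-1$ is $z\cdot x$ times a unit. Hence $U_S/J^kU_S\simeq U'/\mathfrak m^kU'$ for all $k$, and $\mu$ has an expansion $\mu_0+\mu_1+\cdots$ with $\mu_a\in U'$ homogeneous of degree $a$. By (\ref{eq:socle}), $\mu_a=0$ for $a\le s-2$, and $\mathfrak m\mu_a=0$ for all $a$. By the proof of Point 1, every $\mu_a$ is zero. So $\mu\in\bigcap_kJ^kU_S$. Krull's intersection theorem \cite[Corollary 5.4]{Eis} gives $b\in J$ with $(1-b)\mu=0$. Since $b\mu=0$, we get $\mu=0$.

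Now let $Z$ be arbitrary, and represent $\mu$ by $(b_i)_{i\in S}$. The condition $\theta\mu=0$ means that there are $c\in B$ and $c_j\in B$, $j\in S$, with
$$b_i-c\in J_i+J^{s-1}\ \text{ for all } i,\qquad b_i-c_j\in J_i\ \text{ for all } i\ne j.$$
These relations involve finitely many group elements. So they already hold in the group algebra of $\sum_iZ_i'$, for suitable finitely generated subgroups $Z'_i\subseteq Z_i$. The previous case gives $b$ with $b_i-b\in J_i$ for all $i$, that is, $\mu=0$.
\end{proof}

For continuous values we use two further classical results. The first is the theorem of Ehrenpreis, Malgrange and Palamodov: $C^\infty(\R^d)$ is an injective module over the ring of differential operators with constant coefficients (see \cite{Oberst}). The second is the Bartle--Graves theorem: a continuous linear surjection between Fr\'echet spaces has a continuous, possibly nonlinear, right inverse (see \cite[Chapter II]{BP}).

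\begin{lemma}\label{lem:peel}
Let $s=|S|\ge2$. Every $S$-transfer $f$ is the sum of an elementary $S$-transfer and of $(S\setminus j)$-transfers, $j\in S$. If $f$ is continuous, the latter can be chosen continuous, and the former can be chosen of the form $\sum_kh^{S,k}p^{S,k}$ with each $h^{S,k}$ continuous and $Z_S$-invariant.
\end{lemma}

\begin{proof}
Put $Z=Z_S$ and $Y=Z^\perp$. All conditions on the transfers involve only translations by elements of $Z$. For the first claim, we may therefore treat each coset $y+Z$ separately and regard $f$ as a map on $Z$.

Take $B$ as in Point 2 of Lemma \ref{lem:alg}. Functions on $Z$ are the linear forms on $B$. A function is $Z_i$-invariant if and only if it vanishes on $J_i$. It has degree at most $s-2$ if and only if it vanishes on $J^{s-1}$. So the linear forms on $U_T$ are the $T$-transfers, and the linear forms on $U_S/J^{s-1}U_S$ are the elementary $S$-transfers. The transpose of $\theta$ adds up an elementary $S$-transfer and $(S\setminus j)$-transfers. It is surjective because $\theta$ is injective. This proves the first claim.

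Now let $f$ be continuous. For $j\in S$, choose a smooth, compactly supported probability density $\rho_j$ on $Z_j$. If $g$ is a continuous $S$-transfer, then so is $g*\rho_j$, and it has the same $j$-th component. So $g-g*\rho_j$ is a continuous $(S\setminus j)$-transfer. Applying this to each $j$ in turn, we may replace $f$ by $F=f*\rho$, where $\rho$ is the convolution of all the $\rho_j$. The measure $\rho$ is the image of a smooth, compactly supported density under the linear surjection $\prod_jZ_j\to Z$. So it has a smooth, compactly supported density on $Z$.

Let $\mathcal T_T$ be the Fr\'echet space of smooth $T$-transfers on $Z$. By the above, $y\mapsto F(y+\cdot)$ is a continuous map from $Y$ to $\mathcal T_S$.

Let $B$ now be the ring of differential operators with constant coefficients on $Z$, and let $J_i$ be generated by the derivatives in the directions of $Z_i$. Then
$$\operatorname{Hom}_B(U_T,C^\infty(Z))=\mathcal T_T,\qquad \operatorname{Hom}_B(U_S/J^{s-1}U_S,C^\infty(Z))=\Pol_S .$$
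By Point 1 of Lemma \ref{lem:alg} and the injectivity of the module $C^\infty(Z)$, the sum map
$$\Pol_S\times\prod_{j\in S}\mathcal T_{S\setminus j}\longrightarrow\mathcal T_S$$
is surjective. Compose a continuous right inverse of it with $y\mapsto F(y+\cdot)$. We obtain continuous maps from $Y$ to $\Pol_S$ and to each $\mathcal T_{S\setminus j}$. The coordinates of the first map are the functions $h^{S,k}$. The other maps define continuous $(S\setminus j)$-transfers on $\G=Y\oplus Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:marg}]
The stated forms clearly satisfy the axioms. Conversely, apply Lemma \ref{lem:peel} to the $N$-transfer $\Phi-\Psi^*$, then to the transfers of smaller groups that it produces, and so on. The process stops because the transfer of a single agent is zero.
\end{proof}

\begin{remark}
Suppose that $\G$ has a basis in which every $Z_i$ is a coordinate subspace. The unanimity games give such a basis for TU-games, and for product digraphs with $\F_q=2^{P_q}$. Then bilateral transfers suffice, for an elementary reason. Let $\kappa$ delete the coordinates of $Z_i$, and let $f$ be an $S$-transfer with $i\in S$. Then $f\circ\kappa$ is an $S$-transfer with $Z_i$-invariant components, hence a sum of bilateral transfers, and $f-f\circ\kappa$ is an $(S\setminus i)$-transfer. The next two examples show that larger groups are needed in general.
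\end{remark}

\begin{example}
Let $n=5$, write coalitions without braces, and consider the regular set system
$$\F=\{\emptyset,N\}\cup\{4,14,124,34,234,1234\}\cup\{K\cup5:K\subseteq123\}.$$
For $i\le3$, let $c_i(v)$ be the contribution of $i$ along the path $(4,14,124,1234)$ minus its contribution along the path $(4,34,234,1234)$. Let $h(v)=\sum_{K\subseteq123}(-1)^{3-|K|}v(K\cup5)$. Then $c_1+c_2+c_3=0$ and $h\in C_{\{1,2,3\}}$. So $f=(hc_1,hc_2,hc_3,0,0)$ is an elementary $\{1,2,3\}$-transfer.

The coalition $14$ lies on no square, so its indicator function $u$ belongs to every $Z_{ij}$. If $\Phi$ is a flow method plus bilateral transfers, then $\Delta_u\Phi$ is constant. But $\Delta_uf_1=h$. Hence $\Psi^*+f$ is not of that form.
\end{example}

\begin{example}\label{ex:sharp}
Let $n\ge5$ be prime and $N=\mathbb Z/n\mathbb Z$. Take vertices $x_a$ for $a\in N\setminus 0$ and $y_b$ for $b\in N$, and edges $(x_a,y_b)$ labelled $\{a+b\}$. Join $o$ to each $x_a$, and each $y_b$ to $t$, by its own path of three edges labelled $\{0\},\{1\},\{2\}$.

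An $ij$-cycle cannot use these paths. So it would visit $x_a,x_{a+j-i},x_{a+2(j-i)},\dots$, and hence the missing vertex $x_0$. Therefore $C_{ij}=0$ for all $i\ne j$, and $Z_S=\G$ whenever $|S|\ge2$. By Theorem \ref{th:mon}, Efficiency, Strong monotonicity and the Null agent axiom force linearity on this digraph.

Marginality does not. Let $\omega$ be a primitive $n$-th root of unity, and put
$$\xi_i(v)=\sum_{a\ne0}(\omega^a-1)\bigl(v(y_{i-a})-v(x_a)\bigr),\qquad f_i=\operatorname{Re}\bigl(\omega^i\xi_i^{\,n-2}\bigr).$$
Each $\xi_i$ is $Z_i$-invariant. Moreover $\xi_i=\omega^i\alpha-\beta$, where $\alpha(v)=\sum_b\omega^{-b}v(y_b)$ and $\beta$ does not depend on $i$. Since $\sum_i\omega^{ik}=0$ for $1\le k\le n-1$, we get $\sum_if_i=0$. The map $\xi_0:\G\to\mathbb C$ is onto, so $f_0$ has degree exactly $n-2$. Elementary transfers of proper subgroups of agents have smaller degree. Hence the bound $|S|-2$ in Theorem \ref{th:marg} is attained.
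\end{example}

\section{From anonymity to linearity}\label{s:young}

Let $\Sigma$ be a group of automorphisms of $\Gamma$. It acts on games by $(\sigma v)(\sigma x)=v(x)$, and on maps $f:\G\to\R^N$ by $(\sigma f)_{\sigma i}(\sigma v)=f_i(v)$. It carries $S$-transfers to $\sigma(S)$-transfers.

\medskip
\noindent{\bf $\Sigma$-anonymity.} $\sigma\Phi=\Phi$ for every $\sigma\in\Sigma$.
\medskip

The value $\Psi^*$ satisfies this axiom. Write $\bar f=|\Sigma|^{-1}\sum_{\sigma\in\Sigma}\sigma f$, and let
$$\Sigma_S=\{\sigma\in\Sigma:\ \xi\circ\sigma=\xi\text{ for all }\xi\in C_S\}.$$
If $\sigma\in\Sigma_S$, then $\sigma v-v\in Z_S$ for all $v$. So $h\circ\sigma=h$ for every $Z_S$-invariant function $h$. In this section, {\bf Young's axioms} are Efficiency, Strong monotonicity, the Null agent axiom and $\Sigma$-anonymity.

\begin{theorem}\label{th:young}
Young's axioms imply linearity if and only if the following condition holds.
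\begin{quote}
{\rm (Y)} Whenever $i\ne j$ and $C_{ij}\ne0$, some $\sigma\in\Sigma_{\{i,j\}}$ maps $i$ to $j$.
\end{quote}
In that case, they characterize the $\Sigma$-anonymous nonnegative flow methods.
\end{theorem}

\begin{proof}
Assume (Y), and let $\Phi$ satisfy the axioms. Averaging (\ref{eq:main}) over $\Sigma$ gives
$$\Phi=\bar\Psi+\sum_{\{i,j\}}\overline{\tau_{ij}(\bb_i-\bb_j)} .$$
If $C_{ij}=0$, then $\tau_{ij}=0$. Otherwise, the automorphism given by (Y) carries $\tau_{ij}\bb_i$ to $\tau_{ij}\bb_j$, so these two maps have the same average. Hence $\Phi=\bar\Psi\in\mathcal W$.

Assume that (Y) fails for $i,j$. Each $\sigma$ with $\sigma i=j$ fixes only a proper subspace of $C_{ij}$. A real vector space is not a finite union of proper subspaces. So there is a nonzero $\xi\in C_{ij}$ with $\xi\circ\sigma\ne\xi$ whenever $\sigma i=j$. Put $\tau=\cos\xi+\sin\xi-1$ and $f=\tau(\bb_i-\bb_j)$. Then
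$$|\Sigma|\,\bar f_i=\sum_{\sigma i=i}\tau\circ\sigma-\sum_{\sigma i=j}\tau\circ\sigma .$$
The functions $\cos\eta+\sin\eta$, for distinct linear forms $\eta$, are linearly independent. The function with $\eta=\xi$ occurs in the first sum and not in the second. So $\bar f$ is nonzero and bounded, hence not linear. By the last claim of Theorem \ref{th:mon}, the nonlinear value $\Psi^*+\varepsilon\bar f$ satisfies Young's axioms for small $\varepsilon>0$.
\end{proof}

Taking $\Sigma$ trivial, we see that linearity follows without symmetry exactly when all the spaces $C_{ij}$ are zero.

Under Marginality, the criterion is again a finite problem of linear algebra. Call $S$ {\bf closed} if $Z_i\subseteq Z_S$ implies $i\in S$. If $S$ is closed, each $\sigma\in\Sigma_S$ preserves $Z_S$ and $S$, and commutes with $\pi_S$. So $\Sigma_S$ acts on $\Pol_S$.

\begin{theorem}\label{th:young2}
Continuity, Efficiency, Marginality, the Null agent axiom and $\Sigma$-anonymity imply linearity if and only if, for each closed $S$ with $|S|\ge2$, every $\Sigma_S$-invariant element of $\Pol_S$ is zero when $C_S\ne0$, and affine when $C_S=0$.
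\end{theorem}

\begin{proof}
Assume the condition, and write $\Phi$ as in Point 2 of Theorem \ref{th:marg}. In each term $hp$ we may take $S$ closed, because adding to $S$ an agent $i$ with $Z_i\subseteq Z_S$ preserves $Z_S$ and can only enlarge $\Pol_S$. The average of $hp$ over $\Sigma_S$ is $hp'$, with $p'\in\Pol_S$ invariant. It is zero if $C_S\ne0$. It is affine if $C_S=0$, since $h$ is then constant. Hence $\Phi=\bar\Phi$ is affine, and $\Phi(0)=0$ makes it linear.

Conversely, let $p\in\Pol_S$ violate the condition. If $C_S=0$, then $\Sigma_S=\Sigma$, and $\Psi^*+p-p(0)$ is a nonlinear value satisfying the axioms. If $C_S\ne0$, choose a nonzero $\xi\in C_S$ that is fixed by no element of $\Sigma\setminus\Sigma_S$, and put $f=(\exp\xi-1)p$. Then $\bar f$ is a combination, with polynomial coefficients, of exponentials of linear forms. The coefficient of $\exp\xi$ is $|\Sigma_S|\,p/|\Sigma|\ne0$. Distinct exponentials are independent over the polynomials. So $\Psi^*+\bar f$ is nonlinear, and it satisfies the axioms.
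\end{proof}

We now make Theorem \ref{th:young} concrete. The {\bf level} of an edge $(K,K\cup i)$ is $|K|$.

\begin{corollary}\label{cor:square}
On a cubical digraph, {\rm (Y)} holds if and only if, whenever $\B_{ij}\ne\emptyset$, some $\sigma\in\Sigma$ exchanges $i$ and $j$ and satisfies $\sigma(K)=K$ for all $K\in\B_{ij}$. Young's axioms single out one value, namely $\Psi^*$, if and only if {\rm (Y)} holds and $\Sigma$ is transitive on the edges of each level.
\end{corollary}

\begin{proof}
An automorphism fixes $\delta^{ij}_K$ if and only if it preserves $K$ and $\{i,j\}$. The first claim thus follows from Lemma \ref{lem:cycles}.

A flow method on a cubical digraph determines its flow, so it is $\Sigma$-anonymous if and only if its flow is $\Sigma$-invariant. The edges of each level carry a total flow of $1$. If each level is one orbit, the invariant flow is therefore unique. If two edges of one level lie in different orbits, averaging a maximal path through each of them over $\Sigma$ gives two distinct invariant nonnegative flows.
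\end{proof}

\begin{corollary}\label{cor:classes}
Let $\Sigma$ be the group of all automorphisms. Young's axioms imply linearity:
\begin{enumerate}
\item on the down-sets of a partial order on $N$ (the precedence constraints of Faigle and Kern \cite{FK}), if and only if the order is a weak order, that is, an ordinal sum of antichains;
\item on the connected coalitions of a connected graph $H$ on $N$, together with $\emptyset$, if and only if $H$ is complete or a cycle;
\item on the product digraph of a configuration with $\F_q=2^{P_q}$ for all $q$, if and only if the $P_q$ are pairwise disjoint.
\end{enumerate}
In each positive case, $\Psi^*$ is the only value satisfying them.
\end{corollary}

\begin{proof}
{\bf Point 1.} The set system is regular, and $\B_{ij}\ne\emptyset$ if and only if $i$ and $j$ are incomparable. Automorphisms preserve height. So (Y) implies that agents of different heights are comparable, which means that the order is weak. Conversely, in a weak order the permutations inside the antichains give both conditions of Corollary \ref{cor:square}.

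{\bf Point 2.} The set system is regular, and $\Sigma$ is the automorphism group of $H$. The nonempty bases for $i,j$ are the connected subsets of $N\setminus\{i,j\}$ adjacent to both $i$ and $j$. The empty set is a base when $i$ and $j$ are adjacent. For a complete graph, transpositions give (Y). For a cycle, the bases are the two arcs between $i$ and $j$, and the reflection exchanging $i$ and $j$ preserves both. In both cases $\Sigma$ is transitive on the edges of each level.

Conversely, assume (Y). For adjacent $i,j$, let $\sigma_{ij}$ be given by Corollary \ref{cor:square}. If $K$ is a nonempty base and $k\notin K\cup\{i,j\}$ is adjacent to $K$, then $K\cup k$ is a base too. Hence
\begin{equation}\label{eq:fix}
\sigma_{ij}(k)=k\quad\text{for every such } k.
\end{equation}
The $\sigma_{ij}$ make $H$ vertex-transitive. So $H$ has no cut vertex and all its degrees are equal. If the degree is at most $2$, we are done. Assume that it is at least $3$.

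Suppose that a shortest cycle of $H$ has length at least $4$. It has no chord. Let $a,i,j,a'$ be consecutive on it, and let $K$ be the path obtained by deleting $i$ and $j$. Then $K$ is a base and $\sigma_{ij}(a)=a'$. The vertex $a$ has a neighbour $k$ outside the cycle. By (\ref{eq:fix}), $k$ is also adjacent to $a'$. So $K\cup k$ carries a shorter cycle, a contradiction.

Thus $H$ has a maximal clique $X$ with $|X|\ge3$. Suppose that $X\ne N$, and let $k\notin X$ be adjacent to $i\in X$. Since $i$ is not a cut vertex, some path avoiding $i$ leads from $k$ to a vertex $a\in X$ and meets $X$ only at $a$. For $j\in X\setminus\{i,a\}$, this path with $k$ removed is a base for $i,j$. By (\ref{eq:fix}), $k$ is adjacent to $j$. For any such $j$, the set $\{j\}$ is a base for $i,a$, so $k$ is also adjacent to $a$. Then $X\cup k$ is a clique, a contradiction. So $H$ is complete.

{\bf Point 3.} If the $P_q$ are disjoint, the product digraph is that of TU-games, and Point 2 applies. In general, profiles are the sets of memberships $(i,q)$ with $i\in P_q$, and automorphisms are induced by permutations of memberships. Suppose that $j$ has two memberships $b\ne b'$, and let $a$ be a membership of some $i\ne j$. The form $v(\{a,b\})-v(\{a\})-v(\{b\})$ belongs to $C_{ij}$. An automorphism that fixes this form and maps $i$ to $j$ must map $a$ to $b$. The same holds for $b'$, so (Y) fails.
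\end{proof}

\section{Two-step flow methods}\label{s:two}

Let $\mathcal P=(P_q)_{q\in M}$ be a partition of $N$ into unions of sizes $p_q\ge2$, and let each $\F_q$ be regular. For $T\subseteq M$, put $P_T=\bigcup_{q\in T}P_q$. Following \cite{ARS}, the {\bf relevant edges} are the pairs $(P_T\cup K,P_T\cup K')$, where $q\notin T$ and $K'$ covers $K$ in $\F_q$. They form a cubical digraph $\Gamma^R$. It is obtained from the directed hypercube on $2^M$ by replacing each edge $(T,T\cup q)$ with a copy of the covering digraph of $\F_q$.

Imposing Strong monotonicity on $\Gamma^R$ means that agents are rewarded for their contributions when unions form one after another. The next result shows that Owen's first step is then forced.

\begin{theorem}\label{th:owen}
Let $\Phi$ satisfy Efficiency, Strong monotonicity and the Null agent axiom on $\Gamma^R$.
\begin{enumerate}
\item There is a nonnegative unitary flow $\Lambda^M$ on the hypercube such that, for all $q\in M$ and $v\in\G$,
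$$\sum_{i\in P_q}\Phi_i(v)=\sum_{T\subseteq M\setminus q}\Lambda^M(T,T\cup q)\bigl(v(P_{T\cup q})-v(P_T)\bigr).$$
\item Assume that $\F_q=2^{P_q}$ for all $q$. Then $\Phi$ is anonymous under the permutations inside each union if and only if, for all $q$ and $i\in P_q$,
$$\Phi_i(v)=\sum_{T\subseteq M\setminus q}\ \sum_{K\subseteq P_q\setminus i}\Lambda^M(T,T\cup q)\,\frac{|K|!\,(p_q-|K|-1)!}{p_q!}\,\bigl(v(P_T\cup K\cup i)-v(P_T\cup K)\bigr).$$
\end{enumerate}
\end{theorem}

\begin{proof}
{\bf Point 1.} Say that a coalition splits a union if it contains some but not all of its members. A vertex of $\Gamma^R$ splits at most one union. Let $i\in P_q$ and $j\in P_r$ with $q\ne r$, and let $K\subseteq N\setminus\{i,j\}$. Since $p_q\ge2$, one of $K$ and $K\cup i$ splits $P_q$. Likewise, one of $K$ and $K\cup j$ splits $P_r$. So one corner of the square with base $K$ splits both unions, and $\B_{ij}=\emptyset$.

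Hence, in (\ref{eq:main}), transfers occur only inside unions, and $\sum_{i\in P_q}\Phi_i=\sum_{i\in P_q}\Psi_i$. The flow of $\Psi$ is conserved at the inner vertices of each copy. Let $\Lambda^M(T,T\cup q)$ be the amount that crosses the copy indexed by $(T,q)$. Conservation at the vertices $P_T$ makes $\Lambda^M$ a unitary flow. The weighted contributions in that copy add up to $\Lambda^M(T,T\cup q)\bigl(v(P_{T\cup q})-v(P_T)\bigr)$.

{\bf Point 2.} The formula is clearly anonymous inside unions. Conversely, the transposition of two agents of the same union preserves all their bases, so (Y) holds. By Theorem \ref{th:young}, $\Phi$ is a flow method with an invariant flow. In the copy indexed by $(T,q)$, the $\binom{p_q}{k}(p_q-k)$ edges that leave a coalition with $k$ members of $P_q$ form one orbit. Together they carry $\Lambda^M(T,T\cup q)$. The formula follows.
\end{proof}

The values in Point 2 are the two-step flow methods of \cite{ARS} that apply a random order value between unions and the Shapley value inside each union. The uniform random order gives the Owen value. In \cite{ARS}, linearity and a proportionality property of the flow are axioms. Here both are conclusions and, unlike in \cite{KY}, no symmetry between unions is used. The assumption $p_q\ge2$ cannot simply be dropped, as Example \ref{ex:TU} shows.

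\section{Conclusion}\label{s:concl}

We have described what linearity contributes to the theory of flow methods. Under Strong monotonicity, it only excludes bilateral transfers based on the common knowledge of two agents. Under Marginality, it also excludes polynomial transfers inside larger groups. These descriptions tell exactly when anonymity can replace linearity. The answer is negative for most precedence constraints and communication graphs, and for every overlapping configuration with unrestricted cooperation. It is positive for the two-step procedure when unions have at least two members and cooperation inside them is unrestricted.

As in \cite{ARS}, our values are defined on the whole space of games, and the proofs use translations of that space. They do not cover values defined only on monotone or superadditive games. We also leave open the exact form of Theorem \ref{th:young2} without continuity.

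\begin{thebibliography}{99}

\bibitem{Aguilera} N.E. Aguilera, S.C. Di Marco, M.S. Escalante, The Shapley value for arbitrary families of coalitions, \emph{European J. Oper. Res.} 204 (2010), 125--138.

\bibitem{ARS} E. Algaba, E. R\'emila, P. Solal, Flow methods for cooperative games with generalized coalition configuration, arXiv:2411.13684 (2024).

\bibitem{Aumann} R.J. Aumann, Agreeing to disagree, \emph{Ann. Statist.} 4 (1976), 1236--1239.

\bibitem{Austin} T. Austin, Partial difference equations over compact Abelian groups, I: modules of solutions, arXiv:1305.7269 (2013).

\bibitem{BP} C. Bessaga, A. Pe{\l}czy\'nski, \emph{Selected Topics in Infinite-Dimensional Topology}, PWN, Warsaw, 1975.

\bibitem{BE} J.M. Bilbao, P.H. Edelman, The Shapley value on convex geometries, \emph{Discrete Appl. Math.} 103 (2000), 33--40.

\bibitem{dCS} G. de Clippel, R. Serrano, Marginal contributions and externalities in the value, \emph{Econometrica} 76 (2008), 1413--1436.

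\bibitem{DS} H. Derksen, J. Sidman, A sharp bound for the Castelnuovo--Mumford regularity of subspace arrangements, \emph{Adv. Math.} 172 (2002), 151--157.

\bibitem{Eis} D. Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry}, Springer, 1995.

\bibitem{FK} U. Faigle, W. Kern, The Shapley value for cooperative games under precedence constraints, \emph{Internat. J. Game Theory} 21 (1992), 249--266.

\bibitem{Kh} A.B. Khmelnitskaya, Marginalist and efficient values for TU games, \emph{Math. Social Sci.} 38 (1999), 45--54.

\bibitem{KY} A.B. Khmelnitskaya, E.B. Yanovskaya, Owen coalitional value without additivity axiom, \emph{Math. Methods Oper. Res.} 66 (2007), 255--261.

\bibitem{LR} M. Laczkovich, Sz. R\'ev\'esz, Decompositions into the sum of periodic functions belonging to a given Banach space, \emph{Acta Math. Hungar.} 55 (1990), 353--363.

\bibitem{LG} F. Lange, M. Grabisch, Values on regular games under Kirchhoff's laws, \emph{Math. Social Sci.} 58 (2009), 322--340.

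\bibitem{Lind} J. Lindenstrauss, On nonlinear projections in Banach spaces, \emph{Michigan Math. J.} 11 (1964), 263--287.

\bibitem{MV} H. Moulin, R. Vohra, Characterization of additive cost sharing methods, \emph{Econom. Lett.} 80 (2003), 399--407.

\bibitem{Oberst} U. Oberst, Multidimensional constant linear systems, \emph{Acta Appl. Math.} 20 (1990), 1--175.

\bibitem{Owen} G. Owen, Values of games with a priori unions, in: \emph{Mathematical Economics and Game Theory} (R. Henn, O. Moeschlin, eds.), Springer, 1977, 76--88.

\bibitem{Pinkus} A. Pinkus, Smoothness and uniqueness in ridge function representation, \emph{Indag. Math.} 24 (2013), 725--738.

\bibitem{Weber} R.J. Weber, Probabilistic values for games, in: \emph{The Shapley Value} (A.E. Roth, ed.), Cambridge University Press, 1988, 101--119.

\bibitem{Young} H.P. Young, Monotonic solutions of cooperative games, \emph{Internat. J. Game Theory} 14 (1985), 65--72.

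\end{thebibliography}

\end{document}
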